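\documentclass{amsart}
\usepackage{amssymb}

\newcommand\RR{\mathbb{R}}
\newcommand\Cx{\mathbb{C}}
\newcommand\CIc{\mathcal{C}_c^\infty}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\one{\mathbf{1}}
\newcommand\E{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cN{\mathcal{N}}
\newcommand\dv{\operatorname{div}}
\newcommand\Ran{\operatorname{Ran}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tnorm}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newcommand{\ang}[1]{\langle #1\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\title{A criterion for Morawetz estimates at low frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

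\begin{abstract}
We determine when the low frequency Morawetz estimate holds on a scattering
manifold of dimension $n\geq2$, for potentials of any size and sign with an
inverse-square tail. It holds on the positive spectral subspace if and only
if every zero energy solution that is $O(r^{(3-n)/2})$ is in fact
$O(r^{-(3+n)/2})$. In particular, zero may be an eigenvalue, and in
dimension $n\geq 7$ every short range potential is allowed. On a larger
class of manifolds, whose ends need not approach cones, we reduce the
estimate to an inequality at fixed time. For nonnegative short range
potentials on scattering surfaces, the estimate for the gradient holds
exactly when the potential vanishes and there is a single end, of angle at
most $4\pi$.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a necessary and sufficient condition for the Morawetz
estimate \cite{Morawetz} to hold at low frequency on a manifold with large
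conic ends. Trapped geodesics destroy the estimate at high frequency
\cite{Ralston}. Vasy and Wunsch \cite{VW} showed that they are harmless at
low frequency, assuming that the dimension is at least four and that the
potential is a nonnegative symbol of order less than $-2$. We replace their
hypotheses on dimension, sign and short range decay by a single condition on
the solutions of the stationary equation.

By a \emph{scattering manifold} we mean a connected Riemannian manifold $X$
of dimension $n\geq2$, without boundary, which outside a compact set is
$(r_0,\infty)_r\times Y$, with
\[
g=dr^2+r^2h+g_1 .
\]
Here $(Y,h)$ is closed and possibly disconnected, and for some $\ep>0$ we
have $|\nabla^kg_1|=O(r^{-\ep-k})$ for all $k$, with respect to $dr^2+r^2h$.
These are the long range metrics of \cite{VW}. We extend $r$ to a smooth
function $r\geq1$ on $X$. The potential is real, bounded and measurable, and
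\begin{equation}\label{eq:V}
V=r^{-2}V_0(y)+O(r^{-2-\ep}),\qquad V_0\in\mathcal C^\infty(Y).
\end{equation}
We call it \emph{short range} if $V_0=0$. With $\Delta$ the nonnegative
Laplacian, put
\[
P=\Delta+V,\qquad \Pi=\one_{(0,\infty)}(P),\qquad \Pi'=1-\Pi .
\]
Bound states do not disperse, so the projection $\Pi$ will be part of the
estimate.

For $R=1,2,4,\dots$ let $\Upsilon_R=\{R\leq r<2R\}$. For functions on $X$
and on $[0,\infty)\times X$ respectively, set
\[
\norm{v}_{p,s}=\big\|R^{-s}\norm{v}_{L^2(\Upsilon_R)}\big\|_{\ell^p_R},
\qquad
\tnorm{u}_{p,s}=\big\|R^{-s}\norm{u}_{L^2([0,\infty)\times\Upsilon_R)}
\big\|_{\ell^p_R}.
\]
Thus $\norm{v}_{2,s}$ is equivalent to $\norm{r^{-s}v}$, where
$\norm{\cdot}$ is the norm of $L^2(X)$. We write $\nabla$ for the spatial
gradient. In $r>r_0$, $\nabla^\perp$ is its component orthogonal to
$\nabla r$; elsewhere $\nabla^\perp=\nabla$.

Let $p\in\{2,\infty\}$. We say that \emph{the Morawetz estimate $(M_p)$
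holds} if for every $\psi\in\CIc(\RR)$, with $\Phi=\psi(P)\Pi$, the
solutions of
\[
(\pa_t^2+P)u=f_1+f_2,\qquad (u,\pa_tu)|_{t=0}=(u_0,u_1)\in H^1\times L^2,
\]
satisfy
\begin{multline}\label{eq:M}
\tnorm{\pa_t\Phi u}_{\infty,1/2}+\tnorm{\nabla\Phi u}_{\infty,1/2}
+\tnorm{\nabla^\perp\Phi u}_{p,1/2}+\tnorm{\Phi u}_{p,3/2}\\
\leq C_\psi\big(\E^{1/2}+\norm{f_1}_{L^1L^2}+\tnorm{f_2}_{1,-1/2}\big),
\end{multline}
where $\E=\ang{P\Pi u_0,\Pi u_0}+\norm{\Pi u_1}^2$. For $p=\infty$ the left
side is the usual local energy norm, which is the appropriate one on
$\RR^3$. For $p=2$ it dominates the left sides in Theorems~1.1 and 1.1$'$ of
\cite{VW}. Those estimates concern $\psi(H^2P)u$ with
$\psi\in\CIc((0,\infty))$. They follow, uniformly in $H\geq1$, by applying
$(M_2)$ to this function. Note that \eqref{eq:M} treats all frequencies in a
bounded interval together, and that the source lies in the sum of two spaces
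rather than in their intersection.

For the converse direction we use only a small part of the conclusion of
\cite{VW}. We say that $(m_p)$ \emph{holds} if there are
$0\neq\psi\in\CIc((0,\infty))$ and $C$ such that, for all large $H$,
\[
\tnorm{\psi(H^2P)u}_{p,3/2}\leq C\norm{u_1}
\quad\text{whenever } u_0=0,\ f_1=f_2=0 .
\]
Clearly $(M_p)$ implies $(m_p)$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $X$ be a scattering manifold of dimension $n\geq2$, let $V$ satisfy
\eqref{eq:V}, and let $p\in\{2,\infty\}$. Then $(M_p)$, $(m_p)$ and the
following condition are equivalent.
\begin{itemize}
\item[$(L_p)$] Every solution of $P\phi=0$ that is $O(r^{(3-n)/2})$ if $p=2$,
or $o(r^{(3-n)/2})$ if $p=\infty$, is $O(r^{-(3+n)/2})$.
\end{itemize}
\end{thm}

The forbidden rates form a window centered at $r^{-n/2}$, the threshold for
square integrability. A zero resonance therefore always obstructs the
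estimate, but a zero eigenvalue need not.

\begin{cor}\label{cor:short}
Let $V$ be short range, of any size and sign.
\begin{enumerate}
\item If $n\geq7$, then $(M_2)$ holds.
\item If $4\leq n\leq6$, then $(M_2)$ holds if and only if every solution of
$P\phi=0$ tending to zero at infinity is $O(r^{-(3+n)/2})$.
\item If $n=3$, the same condition characterizes $(M_\infty)$, and $(M_2)$
always fails. If $n=2$, both estimates fail.
\end{enumerate}
\end{cor}

The number seven cannot be lowered. On $\RR^n$, $n\geq 3$, take
$V=-\frac{n+2}{n-2}Q^{4/(n-2)}$ with $Q=(1+|x|^2/(n(n-2)))^{-(n-2)/2}$; this
is the linearization of the energy critical wave equation at its ground
state. The solution $x\cdot\nabla Q+\frac{n-2}2Q$ decays exactly like
$r^{2-n}$, so even $(m_\infty)$ fails for $n\leq6$.

The dispersive part of the proof uses neither the asymptotics of $g$ nor
those of $V$. We say that a connected noncompact manifold $X$ without
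boundary has \emph{expanding ends} if it carries a smooth proper function
$r\geq1$ such that $|\nabla r|\to1$ at infinity and, for some $\kappa,\ep>0$
and all large $r$,
\begin{equation}\label{eq:exp}
\nabla^2r(\xi,\xi)\geq\kappa r^{-1}|\xi^\perp|^2-Cr^{-1-\ep}|\xi|^2,
\qquad |\Delta r|+r|\nabla\Delta r|\leq Cr^{-1}.
\end{equation}
Here $\xi^\perp$ is the part of $\xi$ orthogonal to $\nabla r$. Scattering
manifolds have expanding ends. Other examples are the ends $dr^2+r^{2a}h$
with any $a>0$, and the ends $dr^2+r^2h(\log r)$ with $h(t)$ smooth and
periodic in $t$ and $h'>-2h$. Put
\[
E_H=\one_{(0,H^{-2}]}(P).
\]

\begin{thm}\label{thm:general}
Suppose that $X$ has expanding ends, that $|V|\leq Cr^{-2}$, and that $\Pi'$
has finite rank. For $p\in\{2,\infty\}$, each of $(M_p)$ and $(m_p)$ is
equivalent to the Bernstein inequality
\begin{equation}\tag{$B_p$}
\norm{E_Hv}_{p,3/2}\leq CH^{-3/2}\norm{v},\qquad H\geq1 .
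\end{equation}
\end{thm}

We do not know whether the finite rank hypothesis can be dropped here.
Theorem~\ref{thm:main} has no such hypothesis.

\begin{cor}\label{cor:positive}
Let $0\leq V\leq Cr^{-2}$. If $X$ has expanding ends and
$\liminf_{r\to\infty}r\dv\nabla r>2$, as on any scattering manifold with
$n\geq4$, then $(M_2)$ holds. On a scattering manifold with $n=3$,
$(M_\infty)$ holds.
\end{cor}

No slower rate of decay suffices, even on $\RR^n$
(Proposition~\ref{prop:sharp}). In dimension two, where the undifferentiated
term cannot be estimated for short range potentials, it is natural to ask
about the energy alone.

\begin{thm}\label{thm:2d}
Let $X$ be a scattering manifold with $n=2$, and let $V\geq0$ be short
range. Then $\tnorm{\pa_t\Phi u}_{\infty,1/2}$ is bounded by the right side
of \eqref{eq:M}. The same bound holds for
$\tnorm{\nabla\Phi u}_{\infty,1/2}$, for all $\psi$, if and only if $V=0$
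and $Y$ is a single circle of length $\ell\leq4\pi$. If moreover
$\ell<4\pi$, it also holds for $\tnorm{\nabla^\perp\Phi u}_{2,1/2}$.
\end{thm}

To prove Theorem~\ref{thm:general} we fix a temporal frequency $\lambda$ and
divide $X$ at $r\sim\lambda^{-1}$. Outside this radius we use a Morawetz
multiplier with a Carleman weight. The weight absorbs the potential, and it
leaves an error on the inner boundary with an arbitrarily small coefficient.
Inside, the Bernstein inequality controls the solution by its size outside.
This step requires the zero eigenfunctions to decay, and we show that the
Bernstein inequality, although it involves only the positive spectrum,
forces them to do so. Theorems~\ref{thm:main} and \ref{thm:2d} then follow
from elliptic theory at zero energy.

Several low energy results have appeared since \cite{VW}. On asymptotically
conic manifolds with $n\geq3$, Rodnianski and Tao \cite{RT} proved uniform
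resolvent bounds for short range potentials with no zero eigenvalue or
resonance, with a small loss in the weights. Bouclet and Royer \cite{BR}
obtained the sharp weight $r^{-1}$ for the Laplacian. Vasy \cite{Vasy1,Vasy2}
proved microlocal uniform estimates for a broad class of operators with
trivial nullspace, and treated a special case with nontrivial nullspace. The
closest antecedent of Theorem~\ref{thm:main} is due to Metcalfe, Sterbenz
and Tataru \cite{MST}. For stationary, symmetric, nontrapping, asymptotically
flat operators on $\RR^{1+3}$, they characterize local energy decay, without
spectral projection, by the absence of negative eigenvalues and of zero
eigenvalues and resonances. They can project away negative eigenvalues, but
then still assume that zero is regular. They also treat nonproduct and time
dependent operators, which we do not.

When zero is not regular, resolvent expansions are available from Jensen and
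Kato \cite{JK}, Wang \cite{Wang}, and Guillarmou and Hassell \cite{GH}. That
rapidly decaying zero eigenfunctions can be harmless is known for pointwise
dispersive estimates on $\RR^n$; see Goldberg and Green \cite{GG}. Linear
estimates in the presence of a kernel also arise in soliton problems
\cite{LOS,CHS}. There the kernel may be controlled by modulation or by
compactly supported test functions, whereas our necessary condition concerns
the spectral projection. For inverse-square potentials on $\RR^n$ and for
exact cones, Morawetz estimates were obtained by separation of variables in
\cite{BPST,BFM}. Ito and Skibsted \cite{IS} proved bounds in the
Agmon--H\"ormander norms \cite{AH} on very general ends, at energies above
the threshold. Our exterior estimate adapts the Carleman method of Burq
\cite{Burq}, Cardoso and Vodev \cite{CV} and Datchev \cite{Datchev}. The use
of a multiplier adapted to one dyadic shell is taken from \cite{VW}.

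\section{Spectral projections}\label{sec:proj}

\subsection{Notation and setting}
In Sections~\ref{sec:proj}--\ref{sec:global}, $X$ has expanding ends and
$|V|\leq Cr^{-2}$. We may assume that $\ep\leq1$, and that \eqref{eq:exp} and
$1/2\leq|\nabla r|^2\leq2$ hold for $r\geq r_0$. The two bounds in
\eqref{eq:exp} give $|\nabla^2r|\lesssim r^{-1}$. The manifold is complete,
so $P$ is self-adjoint on $D(P)=\{v\in L^2:\Delta v\in L^2\}\subset H^1$,
with core $\CIc(X)$. We write $\norm{\cdot}_U$ for the norm of $L^2(U)$.
Sums and suprema over $R$ and $K$ run over $1,2,4,\dots$. We use the unique
continuation property: a solution of $(P-z)v=0$ on $X$ that vanishes on a
nonempty open set is zero.

Fix a smooth $\chi:\RR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$, and let $\chi_H=\chi(r/H)$. For $\varrho$ real, bounded and
Lipschitz,
\begin{equation}\label{eq:ims}
\Re\ang{Pv,\varrho^2v}
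=\norm{\nabla(\varrho v)}^2+\ang{V\varrho v,\varrho v}
-\norm{v\nabla\varrho}^2 .
\end{equation}
Taking for $\varrho$ a cutoff to a shell gives, for $H\geq1$,
\begin{equation}\label{eq:cacc}
H\norm{\nabla v}_{H\leq r\leq2H}+H^2\norm{[P,\chi_H]v}
\lesssim\norm{v}_{H/2\leq r\leq4H}+H^2\norm{Pv}_{H/2\leq r\leq4H}.
\end{equation}
If $u=E_Hu$ and $\norm u=1$, then \eqref{eq:cacc}, and \eqref{eq:ims} with
$\varrho=1-\chi_H$, show that for $0<s\leq2$
\begin{equation}\label{eq:lowfreq}
\begin{gathered}
\norm{r^{2-s}P\chi_Hu}+\norm{(1-\chi_H)u}_{2,s}\lesssim H^{-s},\\
\norm{\nabla((1-\chi_H)u)}_{2,1/2}\lesssim H^{-3/2}.
\end{gathered}
\end{equation}

A seminorm $\norm{\cdot}_Z$ on $H^1$ will be said to have \emph{order $s$}
if
\[
\norm v_Z\lesssim\norm v_{H^1},\qquad
\norm{E_Hv}_Z\lesssim H^{-s}\norm v\quad(H\geq1).
\]
Given the first bound, it is enough to check the second for large dyadic
$H$. Condition $(B_p)$ says that $\norm{\cdot}_{p,3/2}$ has order $3/2$. It
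implies that $\norm{\nabla\cdot}_{p,1/2}$ has order $3/2$ as well: use
\eqref{eq:cacc} on the shells with $R\leq H$, and \eqref{eq:lowfreq} on the
others.

\subsection{Estimates}
The first lemma is a form of Kato's characterization of smooth operators
\cite{Kato}.

\begin{lemma}\label{lem:kato}
Let $B$ be bounded from $H^1$ to a Hilbert space, and let
$0\neq\psi\in\CIc((0,\infty))$. Suppose that for all $H\geq H_0$ and
$u_1\in L^2$,
\[
\int_0^\infty\norm{B\psi(H^2P)P^{-1/2}\sin(t\sqrt P)u_1}^2\,dt
\leq C_0^2\norm{u_1}^2 .
\]
Then for $H\geq H_1(H_0,\psi)$ and every interval $I\subset[1,4]$,
\[
\norm{B\one_I(H^2P)}\leq C_\psi C_0|I|^{1/2}H^{-3/2}.
\]
In particular $\norm{B\,\cdot\,}$ has order $3/2$.
\end{lemma}

\begin{proof}
Choose $E_*>0$ with $\psi(E_*)\neq0$. Let $\lambda>0$ be small, let
$0<\tau\leq c\lambda$ with $c=c(\psi)$ small, and let $v$ have spectrum in
$\{E>0:|\sqrt E-\lambda|\leq\tau\}$. Apply the hypothesis with
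$H=\sqrt{E_*}/\lambda$ and $u_1=\psi(H^2P)^{-1}\sqrt P\,v$. It shows that
$B\sin(t\sqrt P)v$ has norm $\lesssim C_0\lambda\norm v$ in $L^2(\RR_t)$. If
$k$ is the even Schwartz function with Fourier transform $\chi(|\xi|)$, then
\[
v=\int_\RR2\tau k(\tau t)\sin(\lambda t)\sin(t\sqrt P)v\,dt .
\]
Hence $\norm{Bv}\lesssim C_0\tau^{1/2}\lambda\norm v$. The interval $H^{-2}I$
is covered by boundedly many such spectral sets, with $\lambda\sim1/H$ and
$\tau\sim|I|/H$. The last assertion follows by summing over dyadic
frequencies.
\end{proof}

We take $B=r^{-3/2}$ if $p=2$, and $B=R^{-3/2}\one_{\Upsilon_R}$ if
$p=\infty$. This shows that $(m_p)$ \emph{implies} $(B_p)$, and that it also
implies
\begin{equation}\label{eq:window}
\norm{\one_{\Upsilon_R}\one_I(H^2P)}\lesssim|I|^{1/2}(R/H)^{3/2},
\qquad I\subset[1,4],\ H\geq H_1 .
\end{equation}

In order to include dimension two, we prove the converse under a weaker
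standing assumption:
\begin{equation}\label{eq:standing}
\Pi'\text{ has finite rank, and $\norm{\cdot}_{\infty,\sigma}$ has order
$\sigma$ for some }\sigma\in(\tfrac12,\tfrac32].
\end{equation}

\begin{lemma}\label{lem:sum}
Assume \eqref{eq:standing}, and let $Z$ have order $s\in(0,3/2]$. If
$v\in D(P)$, $Pv=F_1+F_2$ and $H\geq1$ is dyadic, then
\[
\norm{\Pi v}_Z\lesssim
H^{-s}\big(\norm v+H^2\norm{F_1}+H^{3/2}\norm{F_2}_{1,-1/2}\big).
\]
\end{lemma}

\begin{proof}
Write $\Pi=E_H+\sum_{K<H}(E_K-E_{2K})+\one_{(1,\infty)}(P)$. The first term
is bounded by hypothesis, and
$\norm{\one_{(1,\infty)}(P)v}_{H^1}\lesssim\norm{Pv}$. By
\eqref{eq:standing} and duality,
$\norm{E_K\one_{\Upsilon_R}}\lesssim\min(1,(R/K)^\sigma)$. Therefore
\begin{align*}
\norm{(E_K-E_{2K})v}_Z&\lesssim K^{2-s}\norm{E_KPv}\\
&\lesssim K^{2-s}\Big(\norm{F_1}
+\sum_R\min(1,(R/K)^\sigma)\norm{F_2}_{\Upsilon_R}\Big).
\end{align*}
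Now sum over $K<H$. For the terms with $F_2$, use
$K^{2-s}\leq H^{3/2-s}K^{1/2}$ and
$\sum_KK^{1/2}\min(1,(R/K)^\sigma)\lesssim R^{1/2}$, which holds because
$\sigma>1/2$.
\end{proof}

\begin{lemma}\label{lem:decay}
Assume \eqref{eq:standing}. Then every $e\in\Ran\Pi'$ satisfies
$\norm e_{r\geq R}=O(R^{-\sigma})$.
\end{lemma}

\begin{proof}
We may assume that $Pe=Ee$ with $E\leq0$. If $E<0$, then \eqref{eq:ims} with
$\varrho=\min(r,k)^2$ gives $|E|\norm{\varrho e}^2\leq C\norm{\varrho e/r}^2$.
We absorb the region where $r$ is large and let $k\to\infty$, obtaining
$r^2e\in L^2$.

Let $E=0$. Fix a nonempty precompact open set $U$. An element of $\Ran\Pi'$
that vanishes on $U$ is zero, as one sees by applying polynomials in $P$ and
then unique continuation. So $\norm{\cdot}_U$ and $\norm{\cdot}$ are
equivalent on this finite dimensional space.

Put $t(R)=\norm e_{r\geq R}$ and $v=(1-\chi_{2R})e$. By \eqref{eq:cacc},
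$\norm v+R^2\norm{Pv}\lesssim t(R)$. For large $R$ we have $v=0$ on $U$, and
Lemma~\ref{lem:sum} gives
\[
\norm{\Pi'v}\lesssim\norm{\Pi'v}_U=\norm{\Pi v}_U\lesssim R^{-\sigma}t(R).
\]
Hence $t(4R)^2\leq\ang{v,e}=\ang{\Pi'v,e}\lesssim R^{-\sigma}t(R)$. Thus
$b(R)=R^\sigma t(R)$ satisfies $b(4R)^2\leq Cb(R)$, and so it is bounded.
\end{proof}

\begin{lemma}\label{lem:liouville}
Suppose that $\Pi'$ has finite rank and that $(B_p)$ holds. Let $P\phi=0$,
with $\norm\phi_{\Upsilon_R}=O(R^{3/2})$ if $p=2$, and
$\norm\phi_{\Upsilon_R}=o(R^{3/2})$ if $p=\infty$. Then
$\norm\phi_{\Upsilon_R}=O(R^{-3/2})$.
\end{lemma}

\begin{proof}
Here \eqref{eq:standing} holds with $\sigma=3/2$. By \eqref{eq:cacc} and
Lemma~\ref{lem:sum},
\begin{equation}\label{eq:phi}
\norm{\Pi\chi_H\phi}_Z\lesssim H^{-3/2}\norm\phi_{r\leq4H}
\end{equation}
for any $Z$ of order $3/2$; take $\norm\cdot_Z=\norm\cdot_{p,3/2}$. If
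$\norm\phi_{\Upsilon_R}=o(R^{3/2})$, the right side tends to zero, so
$\Pi'\chi_H\phi\to\phi$ in $L^2_{\mathrm{loc}}$. Hence $\phi\in\Ran\Pi'$, and
Lemma~\ref{lem:decay} applies.

If $p=2$, the right side of \eqref{eq:phi} is bounded. Then $\Pi'\chi_H\phi$
is bounded in $L^2(U)$, and hence in $L^2(X)$. It follows that
$\norm\phi_{2,3/2}<\infty$, which returns us to the previous case.
\end{proof}

\section{An exterior estimate}

For $\lambda>0$ write $|\nabla_\lambda u|^2=|\nabla u|^2+\lambda^2|u|^2$, and
for $\rho\geq r_0$ put
\[
[u]_\rho^2=\sup_{A\geq\rho}\frac1A\int_{A\leq r\leq2A}|\nabla_\lambda u|^2
+\int_{r\geq\rho}\frac{|\nabla^\perp u|^2}r .
\]
The following estimate does not use \eqref{eq:standing}.

\begin{prop}\label{prop:ext}
There is $r_1\geq r_0$ with the following property. For all
$\delta_0\in(0,1)$ and $\eta>0$ there is $C$ such that
\[
[u]_{3\delta/\lambda}^2\leq
\eta\lambda\int_{\delta\leq\lambda r\leq2\delta}|\nabla_\lambda u|^2
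+C\lambda\int_X|f||u|+C\int_{\lambda r\geq\delta}|f||\nabla u|
\]
whenever $\delta_0\leq\delta\leq\delta_0^{-1}$, $z\in\Cx$,
$0<\lambda=|z|^{1/2}\leq\delta/r_1$, $u=\Pi u\in D(P)$ and $f=(P-z)u$.
\end{prop}

\begin{proof}
Replacing $g,r,V$ by $\lambda^2g,\lambda r,\lambda^{-2}V$, we reduce to
$|z|=1$. Let $N=\nabla r$. The bounds on $V$, $\dv N$ and $\nabla\dv N$ are
unchanged, and in $r\geq\delta$ the convexity hypothesis becomes
\[
r\nabla^2r(\xi,\xi)\geq\kappa|\xi^\perp|^2-\omega|\xi|^2,
\qquad\omega=Cr_1^{-\ep}(\delta/r)^\ep .
\]

We introduce a small $\beta\in(0,1)$, a large $S\geq3/\delta_0$, and an
arbitrary $A\geq3\delta$. For $r\geq\delta$ define
\[
\theta=\big((S/r)^\beta-1\big)_+,\qquad
\mu=\begin{cases}\kappa/2,&A\leq r\leq2A,\\
(\kappa/2)\min(1,(S/r)^\ep),&\text{otherwise},\end{cases}
\]
and
\[
\varphi(r)=\int_\delta^r\theta(s)\,ds,\qquad
m(r)=\exp\int_\delta^r\mu(s)\,\frac{ds}s .
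\]
Then $\varphi$ is nondecreasing, of class $\mathcal C^{1,1}$, and constant
for $r\geq S$. Also $1\leq m\leq C(S/\delta)^{\kappa/2}$, uniformly in $A$.

Let $v=(1-\chi_\delta)u$, $w=e^\varphi v$, $D=N+\frac12\dv N$ and
$W=1+\theta^2|N|^2$. We have
\[
e^\varphi(P-1)v=(\Delta-W)w+2\theta Dw+(V+\theta'|N|^2)w .
\]
Pair this with $mDw$ and integrate by parts, first for smooth compactly
supported $w$ and then by density. With $q=\frac12m\dv N$, we find that
$\Re\ang{e^\varphi(P-1)v,mDw}$ is the integral of
\begin{equation}\label{eq:identity}
\begin{aligned}
&\tfrac12m'\big(|Nw|^2-|N|^2|\nabla^\perp w|^2\big)
+m\nabla^2r(\nabla w,\nabla\bar w)+\tfrac12N(mW)|w|^2\\
&\qquad+2\theta m|Dw|^2+\Re(\bar w\,\nabla q\cdot\nabla w)
+m(V+\theta'|N|^2)\Re(\bar w\,Dw).
\end{aligned}
\end{equation}

Set $G^2=|\nabla w|^2+(1+\theta)^2|w|^2$ and $\tau=1/(r(1+\theta))$. We take
$S$ so large that $\tau\leq1$ on $r\geq\delta$; then $|Dw|\lesssim G$. Since
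$m'=\mu m/r$ and $\mu|N|^2\leq\kappa$, the first two terms of
\eqref{eq:identity} are together at least
\[
\frac mr\Big(\frac\mu2|Nw|^2+\frac\kappa2|\nabla^\perp w|^2
-\omega|\nabla w|^2\Big).
\]
For the remaining terms we use $\theta\geq0$ and
\begin{gather*}
\tfrac12N(mW)=\tfrac12m'|N|^2W+m\theta\theta'|N|^4+m\theta^2\nabla^2r(N,N),\\
|\theta'|\leq\beta\one_{r\leq S}(1+\theta)/r,\qquad
|\nabla q|+m|V|\lesssim m/r^2 .
\end{gather*}
It follows that \eqref{eq:identity} is at least
\[
\frac mr\Big(c\mu G^2+c|\nabla^\perp w|^2
-C\big(\omega+\beta\one_{r\leq S}+\tau\big)G^2\Big),
\]
where $c,C>0$ depend only on $X$ and $V$. By the definitions of $\mu$ and
$\theta$,
\[
\omega\lesssim r_1^{-\ep}\mu,\qquad\beta\one_{r\leq S}\lesssim\beta\mu,
\qquad\tau\lesssim\big(\delta^{\beta-1}S^{-\beta}+S^{-1}\big)\mu .
\]
Fix $r_1$ large and $\beta$ small, independently of $\delta_0$. For all
$S\geq S_0(\delta_0)$ we then have
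\begin{equation}\label{eq:carleman}
\int\frac mr\big(\mu G^2+|\nabla^\perp w|^2\big)
\lesssim|\ang{e^\varphi(P-1)v,mDw}| .
\end{equation}
Since $e^{2\varphi}(|\nabla v|^2+|v|^2)\lesssim G^2$ and
$\nabla^\perp w=e^\varphi\nabla^\perp v$, the supremum over $A$ of the left
side is at least $ce^{2\varphi(3\delta)}[u]_{3\delta}^2$.

On the right side we substitute
\[
(P-1)v=(1-\chi_\delta)f+(z-1)v-[P,\chi_\delta]u .
\]
The commutator contributes at most
$C_{\delta_0}S^\beta e^{2\varphi(2\delta)}
\int_{\delta\leq r\leq2\delta}|\nabla_1u|^2$. The other two terms contribute
at most
\[
C_{\delta_0,S}\Big(\int_{r\geq\delta}|f|(|\nabla u|+|u|)
+|z-1|\,\norm u\,\norm v_{H^1}\Big).
\]
Because $u=\Pi u$, we have $\ang{f,u}=(E-z)\norm u^2$ for some $E\geq0$. As
$|E-1|\leq|E-z|$, this gives $|z-1|\norm u^2\leq2\int|f||u|$. By
\eqref{eq:ims}, $\norm v_{H^1}^2\leq C_{\delta_0}(\norm u^2+\int|f||u|)$.
Hence
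\[
|z-1|\,\norm u\,\norm v_{H^1}\leq C_{\delta_0}\int|f||u| .
\]
Finally, divide \eqref{eq:carleman} by $e^{2\varphi(3\delta)}$. Since
$\varphi(3\delta)-\varphi(2\delta)\geq\delta((S/3\delta)^\beta-1)$, the
coefficient of the commutator term is less than $\eta$ once $S$ is large.
\end{proof}

\section{The global estimate}\label{sec:global}

We first combine the two preceding sections at a fixed frequency.

\begin{prop}\label{prop:res}
Assume \eqref{eq:standing}, and fix $\lambda_1>0$. Let $z\in\Cx$ with
$0<\lambda=|z|^{1/2}\leq\lambda_1$, let $u=\Pi u\in D(P)$, and put
$F=\norm{(P-z)u}_{1,-1/2}$. Then, uniformly in $z$,
\[
\lambda\norm u_{\infty,1/2}\lesssim F .
\]
If in addition $\sigma=3/2$ or $\Pi=1$, then for $p\in\{2,\infty\}$:
\begin{enumerate}
\item if $\norm\cdot_{p,3/2}$ has order $3/2$, then
$\norm u_{p,3/2}\lesssim F$;
\item if $\norm{\nabla\cdot}_{p,1/2}$ has order $3/2$, then
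$\norm{\nabla u}_{\infty,1/2}+\norm{\nabla^\perp u}_{p,1/2}\lesssim F$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f=(P-z)u$. Suppose first that $\lambda$ is small. Choose $H$ dyadic
with $1\leq\lambda H<2$, and set
\[
T=H^{-3/2}\norm u_{r\leq4H}
+H^{-1}\sup_{R\geq H}R^{-1/2}\norm u_{\Upsilon_R}+F .
\]
Apply Lemma~\ref{lem:sum} to $\chi_Hu$, with $F_1=z\chi_Hu+[P,\chi_H]u$ and
$F_2=\chi_Hf$. By \eqref{eq:cacc}, for any $Z$ of order $s\leq3/2$,
\begin{equation}\label{eq:plus}
\norm{\Pi\chi_Hu}_Z\lesssim H^{3/2-s}T .
\end{equation}
Since $\Pi'\chi_Hu=-\Pi'(1-\chi_H)u$, Lemma~\ref{lem:decay} gives
\begin{equation}\label{eq:minus}
\norm{\Pi'\chi_Hu}_{H^1}
\lesssim\sum_{R\geq H}R^{-\sigma}\norm u_{\Upsilon_R}
\lesssim H^{3/2-\sigma}T .
\end{equation}
Taking $\norm\cdot_Z=\norm\cdot_{\infty,\sigma}$, we conclude that
\[
\norm u_{r\leq aH}\leq C_1a^\sigma H^{3/2}T\quad(0<a\leq1),
\qquad\lambda\norm u_{\infty,1/2}\lesssim T .
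\]
Fix $a\leq1$ with $C_1a^\sigma\leq1/2$. The part of $T$ coming from
$r\leq aH$ can then be absorbed, and so
\begin{equation}\label{eq:inner}
T\lesssim[u]_{a/\lambda}+F .
\end{equation}

Let $\delta=a/3$, and suppose that $\lambda\leq\lambda_0:=\delta/r_1$. By
\eqref{eq:cacc},
$\lambda\int_{\delta\leq\lambda r\leq4\delta}|\nabla_\lambda u|^2\lesssim T^2$.
Proposition~\ref{prop:ext} therefore yields
\[
[u]_{a/\lambda}^2\leq C\eta T^2+C_\eta F\big(T+[u]_{a/\lambda}\big),
\]
with $C$ independent of $\eta$. For small $\eta$, this and \eqref{eq:inner}
give $T+[u]_{a/\lambda}\lesssim F$, which proves the first assertion. If
$\sigma=3/2$ or $\Pi'=0$, then \eqref{eq:plus} and \eqref{eq:minus} give
$\norm{\chi_Hu}_Z\lesssim F$ for every $Z$ of order $3/2$. This proves (1)
and (2) in $r<H$. In $r\geq H$ they follow from the bound on
$[u]_{a/\lambda}$.

Now let $\lambda_0\leq\lambda\leq\lambda_1$. We claim that
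\begin{equation}\label{eq:ucp}
\norm u_{H^1(r<3r_1)}\lesssim\norm u_{3r_1\leq r\leq5r_1}+\norm f_{r\leq5r_1}.
\end{equation}
By interior estimates it suffices to bound $\norm u_{r\leq5r_1}$. If that
bound failed, Rellich's theorem would produce a nonzero solution of
$(P-z)u=0$ in $r<5r_1$, for some $z$, vanishing in $3r_1<r<5r_1$. Its
extension by zero would contradict unique continuation.

Combining \eqref{eq:ucp} with Proposition~\ref{prop:ext}, for
$\delta=\lambda r_1$ and $\eta$ small, we obtain
$\norm u_{H^1(r<3r_1)}+[u]_{3r_1}\lesssim F$. In this range of $\lambda$,
that implies all the assertions.
\end{proof}

\begin{prop}\label{prop:time}
Assume \eqref{eq:standing}. Whenever one of the quantities
\[
\lambda\norm u_{\infty,1/2},\quad\norm{\nabla u}_{\infty,1/2},\quad
\norm{\nabla^\perp u}_{p,1/2},\quad\norm u_{p,3/2}
\]
is bounded by Proposition~\ref{prop:res}, the corresponding term on the left
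of \eqref{eq:M} is bounded by the right side of \eqref{eq:M}.
\end{prop}

\begin{proof}
We first note that $\Phi$ is bounded for the norm $\norm\cdot_{1,-1/2}$. For
the factor $\Pi=1-\Pi'$ this follows from Lemma~\ref{lem:decay}, since
$\sigma>1/2$. The operator $[P,r]$ is of first order with bounded
coefficients, so $[\psi(P),r]$ is bounded by the Helffer--Sj\"ostrand
formula. Thus
$\norm{\one_{\Upsilon_R}\psi(P)\one_{\Upsilon_K}}\lesssim\min(1,K/R)$, and
$\sum_RR^{1/2}\min(1,K/R)\lesssim K^{1/2}$.

Consequently the quantity in question, evaluated at $u=(P-z)^{-1}\Phi f$, is
$\lesssim\norm f_{1,-1/2}$ for all $z\notin[0,\infty)$. For bounded $z$ this
is Proposition~\ref{prop:res}. For large $z$ it follows from the spectral
theorem, because $\psi$ has compact support.

Consider a solution with zero data, $f_1=0$, and $f_2$ supported over a
single shell. Its Fourier--Laplace transform satisfies
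$\Phi\hat u(\tau)=(P-\tau^2)^{-1}\Phi\hat f_2(\tau)$ for $\Im\tau=\gamma>0$.
Each norm on the left of \eqref{eq:M} is a supremum of Hilbert seminorms.
Apply Plancherel's theorem to each of these, let $\gamma\to0$, and then sum
over the shells of the source. This gives the bound by
$\tnorm{f_2}_{1,-1/2}$.

Next let $f_1=f_2=0$. We may assume that $u_0,u_1\in\Ran\Pi$. This amounts
to finitely many continuous linear conditions, so by density we may also
assume that $u_0,u_1\in\CIc(X)$. The function $\chi(|t|/T)u$ vanishes for
$t\leq-2T$. It solves the wave equation with a source $f_T$ supported in
$|t|\leq2T$, and also in $r\leq CT$ for large $T$, by finite speed of
propagation. Since $\norm{\pa_tu(t)}\leq\E^{1/2}$ and
$\norm{u(t)}\leq\norm{u_0}+|t|\norm{u_1}$,
\[
\sum_RR^{1/2}\norm{f_T}_{L^2(\RR\times\Upsilon_R)}
\lesssim T^{1/2}\norm{f_T}_{L^2(\RR\times X)}
\lesssim\E^{1/2}+T^{-1}\norm{u_0}.
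\]
Apply the previous case, starting at time $-2T$, and let $T\to\infty$. This
gives the bound by $\E^{1/2}$. The contribution of $f_1$ is then handled by
Duhamel's formula and Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We have seen that $(M_p)\Rightarrow(m_p)\Rightarrow(B_p)$. If $(B_p)$ holds,
then \eqref{eq:standing} holds with $\sigma=3/2$, and both seminorms in
Proposition~\ref{prop:res} have order $3/2$. Proposition~\ref{prop:time}
gives $(M_p)$.
\end{proof}

\section{Zero energy solutions}\label{sec:zero}

In this section $X$ is a scattering manifold and $V$ satisfies \eqref{eq:V}.

\subsection{Elliptic theory}
Let $\nu_0^2\leq\nu_1^2\leq\cdots$ be the eigenvalues, with multiplicity, of
\[
\Lambda=\Delta_Y+V_0+(n-2)^2/4 .
\]
Each $\nu_j$ is taken nonnegative or purely imaginary. Let
$\Sigma=\{1\pm\Re\nu_j\}$, a discrete subset of $\RR$. Let $\cH^s$ be the
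space with norm $\sum_{k\leq2}\norm{r^{k-s}\nabla^kv}$, and let $\cN_s$ be
the space of solutions of $P\phi=0$ in $r^sL^2$. Rescaled interior estimates
show that $\cN_s\subset\cH^s$. They also show that a solution is
$O(r^{s-n/2})$ if and only if $\norm\phi_{\Upsilon_R}=O(R^s)$, and likewise
with $o$ in place of $O$.

We use the following facts from the theory of elliptic operators on conic
ends; see \cite{LM} or \cite[Chapters~5--6]{Melrose}.
\begin{itemize}
\item[(F1)] For $s\notin\Sigma$, the operator $P:\cH^s\to r^{s-2}L^2$ is
Fredholm, with kernel $\cN_s$ and cokernel dual to $\cN_{2-s}$. The space
$\cN_s$ is constant on each component of $\RR\setminus\Sigma$. For $s>1$,
$s\notin\Sigma$, the relative index formula reads
\[
\dim\cN_s-\dim\cN_{2-s}=\#\{j:\Re\nu_j<s-1\}.
\]
\item[(F2)] If $s\neq1$ and $\eta>0$ is small enough, then every
$\phi\in\cN_{s+\eta}$ has, near infinity, the form
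\[
\phi=r^{s-n/2}a(y)+\phi',\qquad\Lambda a=(s-1)^2a,\quad\phi'\in\cH^{s-\eta}.
\]
We call $a$, which may be zero, the \emph{coefficient of $\phi$ at $s$}.
\end{itemize}
The remainder in \eqref{eq:V} need not be smooth for these statements. It
maps $\cH^s$ compactly into $r^{s-2}L^2$, so it does not affect Fredholm
indices. Moreover $P$ differs near infinity from the exact conic operator by
a map $\cH^s\to r^{s-2-\ep}L^2$, so the asymptotics follow from those for
the exact cone.

\subsection{Necessity}
We first locate $\nu_0$, without any assumption on the negative spectrum.

\begin{lemma}\label{lem:nu}
If $(m_p)$ holds, then $\nu_0^2\geq1/4$.
\end{lemma}

\begin{proof}
Suppose that $\nu_0^2<1/4$, and let $\nu=\Re\nu_0\in[0,1/2)$. Let $a$ be a
normalized eigenfunction of $\Lambda$ with eigenvalue $\nu_0^2$. For
$k\in\CIc((0,\infty)_\rho)$ put
\[
J_Hk=H^{-1/2}r^{-(n-1)/2}k(r/H)a(y),\qquad
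\mathcal A=-\pa_\rho^2+(\nu_0^2-\tfrac14)\rho^{-2}.
\]
For fixed $k$, as $H\to\infty$, we have $\norm{J_Hk}\to\norm k_{L^2(d\rho)}$
and $\norm{H^2PJ_Hk-J_H\mathcal Ak}\to0$. By cutting off $e^{i\sqrt2\rho}$ on
a long and distant interval, choose $k$ with $\norm k=1$ and
$\norm{(\mathcal A-2)k}\leq1/2$. Then
\begin{equation}\label{eq:weyl}
\liminf_{H\to\infty}\norm{\one_{[1,4]}(H^2P)J_Hk}^2\geq3/4 .
\end{equation}

For $E\in[1,4]$, let $k_E$ be the solution of $(\mathcal A-E)k_E=k$ that
vanishes for large $\rho$. The origin is a regular singular point with
exponents $\frac12\pm\nu_0$. Hence
$|k_E|+\rho|k_E'|\lesssim\rho^{1/2-\nu}|\log\rho|$ near zero, uniformly in
$E$. For small $\delta$,
\[
k=(\mathcal A-E)\big((1-\chi(\rho/\delta))k_E\big)
+[\mathcal A,\chi(\rho/\delta)]k_E .
\]
The last term is supported in $[\delta,2\delta]$ and has norm
$\lesssim\delta^{-1-\nu}|\log\delta|$.

Divide $[1,4]$ into $M$ equal intervals $I$, and for each use this identity
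with some $E\in I$. By the spectral theorem and the adjoint of
\eqref{eq:window},
\[
\limsup_{H\to\infty}\norm{\one_I(H^2P)J_Hk}
\leq C_\delta M^{-1}+CM^{-1/2}\delta^{1/2-\nu}|\log\delta| .
\]
Square and sum over $I$. Letting $M\to\infty$ and then $\delta\to0$
contradicts \eqref{eq:weyl}.
\end{proof}

\begin{lemma}\label{lem:rank}
If $\nu_0^2>0$, then $\Pi'$ has finite rank.
\end{lemma}

\begin{proof}
On the exact cone, Hardy's inequality in $r$ bounds the quadratic form of
$\Delta+r^{-2}V_0$ from below by $\nu_0^2\norm{v/r}^2$. Since $V_0$ is
bounded, the form is also at least $c(\norm{\nabla v}^2+\norm{v/r}^2)$. This
persists for $P$ when $v$ is supported sufficiently far out. A partition of
unity and \eqref{eq:ims} then give
\[
c(\norm{\nabla v}^2+\norm{v/r}^2)\leq\ang{Pv,v}+C\norm v_U^2
\]
for some precompact $U$. On $\Ran\Pi'$ we have $\ang{Pv,v}\leq0$, so this
space is finite dimensional by Rellich's theorem.
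\end{proof}

Thus $(m_p)$ implies both $(B_p)$ and that $\Pi'$ has finite rank. By
Lemma~\ref{lem:liouville}, it implies $(L_p)$.

\subsection{Sufficiency}
Assume $(L_p)$; note that $(L_2)$ implies $(L_\infty)$. Throughout,
$\eta>0$ is small. For $s=3/2-\eta$, condition $(L_\infty)$ gives
$\cN_s=\cN_{2-s}$. By (F1), $\nu_0^2\geq1/4$, and so $\Pi'$ has finite rank.
In view of Theorem~\ref{thm:general}, it remains to prove $(B_p)$.

Let $s=3/2+\eta<2$. By $(L_\infty)$, the elements of the $L^2$ kernel
$\cN_0$ satisfy $\norm e_{\Upsilon_R}\lesssim R^{-3/2}\norm e$. Write
$\cN_s=\cN_0\oplus\cN'$, and fix a norm $|\cdot|$ on $\cN'$. An element of
$\cN_s$ whose coefficient at $3/2$ vanishes lies in $\cN_0$, again by
$(L_\infty)$. Hence
\begin{equation}\label{eq:phi1}
\norm{\phi_1}_{\Upsilon_R}\sim R^{3/2}|\phi_1|,
\qquad\phi_1\in\cN',\ R\text{ large}.
\end{equation}
If $p=2$, then $(L_2)$ and (F2) show that $\cN'=0$.

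We also need the bound
\begin{equation}\label{eq:orth}
\Big|\int_{r<\rho}\phi_1\bar e\,\Big|\lesssim|\phi_1|\,\norm e,
\qquad\phi_1\in\cN',\ e\in\cN_0,
\end{equation}
uniformly in $\rho$. Size alone would allow a logarithmic divergence.
However, the coefficient of $\phi_1$ at $3/2$ and that of $e$ at $-3/2$ lie
in the eigenspaces of $\Lambda$ for $1/4$ and $25/4$, so they are orthogonal
on $Y$. The volume density is $(1+O(r^{-\ep}))r^{n-1}\,dr\,dh$, and all the
other terms given by (F2) are absolutely integrable. This proves
\eqref{eq:orth}.

Now let $u=E_Hu$ and $\norm u=1$, with $H$ large and dyadic. By (F1) and
\eqref{eq:lowfreq},
\begin{equation}\label{eq:approx}
\chi_Hu=\phi_0+\phi_1+w,\qquad\phi_0\in\cN_0,\quad\phi_1\in\cN',\quad
\norm w_{\cH^s}\lesssim H^{-s}.
\end{equation}
In particular $\norm w_{\Upsilon_R}\lesssim(R/H)^s$. The left side vanishes
on $\Upsilon_{2H}$, so \eqref{eq:phi1} gives
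\[
H^{3/2}|\phi_1|\lesssim1+H^{-3/2}\norm{\phi_0}.
\]
Let $e\in\cN_0$ have norm one. Since $u\perp e$, we have
$\ang{\chi_Hu,e}=-\ang{(1-\chi_H)u,e}=O(H^{-3/2})$. Also
\[
\Big|\int_{r<2H}w\bar e\,\Big|
\lesssim\sum_{R\leq H}(R/H)^sR^{-3/2}\lesssim H^{-3/2}.
\]
If $\phi_0\neq0$, pair \eqref{eq:approx} over $\{r<2H\}$ with
$e=\phi_0/\norm{\phi_0}$ and use \eqref{eq:orth}. For large $H$ this yields
\[
\norm{\phi_0}\lesssim H^{-3/2}+|\phi_1| .
\]
The two inequalities together give $\norm{\phi_0}+|\phi_1|\lesssim H^{-3/2}$.

Each term of \eqref{eq:approx}, restricted to $r<2H$, is now $O(H^{-3/2})$
in the norm $\norm\cdot_{p,3/2}$; recall that $\phi_1=0$ when $p=2$. By
\eqref{eq:lowfreq} the same is true of $(1-\chi_H)u$. This proves $(B_p)$,
and with it Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:short}]
Here $\nu_0=(n-2)/2$, so for $n=2$ both estimates fail by
Lemma~\ref{lem:nu}. Let $n\geq3$. Then $\Sigma$ does not meet $(2-n/2,n/2)$.
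A solution tending to zero has coefficient zero at $n/2$, so by (F1) and
(F2) it is $O(r^{2-n})$. Hence the solutions to which $(L_\infty)$ applies
are exactly those tending to zero, and the same is true of $(L_2)$ if
$n\geq4$. Moreover $2-n\leq-(3+n)/2$ when $n\geq7$.

Finally let $n=3$. By (F2), $(L_2)$ would give
$\cN_{3/2+\eta}=\cN_{1/2-\eta}$. This contradicts (F1), since $\nu_0=1/2$.
\end{proof}

\section{Nonnegative potentials}

\begin{proof}[Proof of Corollary~\ref{cor:positive}]
Suppose that $\liminf r\dv\nabla r>2$, and let $\Xi=\nabla r/(2r)$. There are
$b>1/2$ and a large $r_2$ such that, for $r\geq r_2$,
\[
\dv\Xi-|\Xi|^2=\frac{r\dv\nabla r-\frac32|\nabla r|^2}{2r^2}
\geq b^2\frac{|\nabla r|^2}{r^2}.
\]
Expand $\int_{r\geq r_2}|\nabla w+w\Xi|^2\geq0$ and integrate by parts. The
boundary term has the favorable sign, so
\[
b^2\int_{r\geq r_2}r^{-2}|\nabla r|^2|w|^2\leq\norm{\nabla w}^2,
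\qquad w\in H^1 .
\]
Together with Poincar\'e's inequality on a connected compact region, this
gives $\norm{w/r}\lesssim\norm{\nabla w}$. In particular $\Pi=1$.

Choose $1/2<\alpha<\min(b,1)$ and $\varrho=\max(r,r_2)^{-\alpha}$. For
compactly supported $v\in D(P)$, \eqref{eq:ims} gives
\[
\Re\ang{Pv,\varrho^2v}\geq(1-\alpha^2/b^2)\norm{\nabla(\varrho v)}^2
\gtrsim\norm{r^{-1-\alpha}v}^2 .
\]
Thus $\norm{r^{-s}v}\lesssim\norm{r^{2-s}Pv}$ with $s=1+\alpha\in(3/2,2)$.
For $u=E_Hu$ of norm one, \eqref{eq:lowfreq} now gives
$\norm{r^{-3/2}\chi_Hu}\lesssim H^{s-3/2}\norm{r^{-s}\chi_Hu}
\lesssim H^{-3/2}$, and $(B_2)$ follows.

On a scattering manifold with $n=3$ we have $r\dv\nabla r\to2$, and the same
computation with any $b<1/2$ gives $\norm{w/r}\lesssim\norm{\nabla w}$. So
again $\Pi=1$. Summing the rescaled Sobolev inequalities on the shells gives
$\norm w_{L^6}\lesssim\norm{\nabla w}$. By Varopoulos's theorem
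\cite[Section~2.4]{Davies}, this implies
$\norm{e^{-t\Delta}}_{L^2\to L^\infty}\lesssim t^{-3/4}$. Since $V\geq0$, the
same bound holds for $e^{-tP}$. Writing $E_H=e^{-H^2P}(e^{H^2P}E_H)$, we get
$\norm{E_H}_{L^2\to L^\infty}\lesssim H^{-3/2}$. As $\Upsilon_R$ has volume
$O(R^3)$, $(B_\infty)$ follows.

In both cases Theorem~\ref{thm:general} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2d}]
If $\phi\in\cN_s$ with $s<1$, then \eqref{eq:ims} gives
$\norm{\nabla(\chi_H\phi)}\leq\norm{\phi\nabla\chi_H}\to0$. So $\phi$ is
constant, and hence zero. In particular $\Pi=1$. Choose
$\sigma\in(1/2,1)\setminus\Sigma$. By (F1),
$\norm v_{\cH^\sigma}\lesssim\norm{r^{2-\sigma}Pv}$, and \eqref{eq:lowfreq}
then gives \eqref{eq:standing}. The bound on $\pa_t\Phi u$ follows from
Propositions~\ref{prop:res} and \ref{prop:time}.

A component of $Y$ of length $\ell$ contributes the values $2\pi|k|/\ell$,
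$k\in\mathbb Z$, to the $\nu_j$. By (F1), for small $\eta>0$,
\begin{equation}\label{eq:count}
\dim\cN_{3/2-\eta}=\#\{j:\nu_j<1/2\}\geq1 .
\end{equation}
Equality holds exactly when $Y$ is a single circle with $\ell\leq4\pi$.

Suppose that the gradient estimate holds. Lemma~\ref{lem:kato}, with
$B=R^{-1/2}\one_{\Upsilon_R}\nabla$, shows that
$\norm{\nabla\cdot}_{\infty,1/2}$ has order $3/2$. Inequality
\eqref{eq:phi}, which used only \eqref{eq:standing}, then shows that every
$\phi\in\cN_{3/2-\eta}$ is constant. Hence equality holds in
\eqref{eq:count}, and $V=P1=0$.

Conversely, suppose that $V=0$ and that equality holds in \eqref{eq:count}.
Let $s=3/2+\eta$, and write $\cN_s=\Cx\oplus\cN'$. The coefficient at $3/2$
is injective on $\cN'$. By (F2),
$\norm{\nabla\phi_1}_{\Upsilon_R}\sim R^{1/2}|\phi_1|$ for $\phi_1\in\cN'$
and large $R$, and $\cN'=0$ if $\ell<4\pi$. For $u=E_Hu$ of norm one, we
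have as in \eqref{eq:approx}
\[
\nabla(\chi_Hu)=\nabla\phi_1+\nabla w,\qquad
\norm{\nabla w}_{\Upsilon_R}\lesssim R^{-1}(R/H)^s .
\]
Restriction to $\Upsilon_{2H}$ gives $|\phi_1|\lesssim H^{-3/2}$. With
\eqref{eq:lowfreq}, this shows that $\norm{\nabla\cdot}_{p,1/2}$ has order
$3/2$ for $p=\infty$, and also for $p=2$ if $\ell<4\pi$.
Propositions~\ref{prop:res} and \ref{prop:time} complete the proof.
\end{proof}

We end by showing that the decay assumed in Corollary~\ref{cor:positive} is
optimal.

\begin{prop}\label{prop:sharp}
Let $\omega(r)\geq0$ tend to infinity with $r$. There is a bounded potential
on $\RR^n$, with $0\leq V\leq\omega(r)r^{-2}$, for which $(m_\infty)$ fails.
\end{prop}

\begin{proof}
Let $\Omega=\{1<|x|<4\}$ and $\Gamma=\Omega\setminus\{2\leq|x|\leq3\}$.
Choose $R_j\geq j$ with $R_{j+1}>4R_j$ and $\omega\geq j^2$ on
$[R_j,\infty)$. Let $V=j^2R_j^{-2}$ on $R_j\Gamma$ for each $j$, and $V=0$
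elsewhere.

Let $\phi_j$ be the normalized Dirichlet ground state of
$\Delta+j^2\one_\Gamma$ on $\Omega$. Its eigenvalue $\mu_j$ lies between the
first Dirichlet eigenvalues of $\Omega$ and of $\{2<|x|<3\}$. Hence
$\norm{\phi_j}_\Gamma=O(1/j)$. By \eqref{eq:ims}, $\nabla\phi_j$ is $O(1/j)$
in $L^2$ on compact subsets of $\Gamma$.

Multiply $\phi_j$ by a fixed element of $\CIc(\Omega)$ equal to one near
$\{2\leq|x|\leq3\}$, dilate by $R_j$, and normalize. We obtain unit vectors
$v_j$ supported in $R_j\Omega$ with $\norm{(H_j^2P-2)v_j}\to0$, where
$H_j^2=2R_j^2/\mu_j$. For every open interval $I$ containing $2$, it follows
that $\norm{\one_{R_j\Omega}\one_I(H_j^2P)}\to1$. Since $H_j\sim R_j$, this
contradicts \eqref{eq:window} when $|I|$ is small.
\end{proof}

\end{document}
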